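\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\SN}{\mathcal{S}}
\newcommand{\Rate}{\mathcal{I}}
\newcommand{\mesh}{\mathrm{mesh}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1:} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Large Deviations for Permutations Avoiding 1324\\ and Other Non-Monotone Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P_N^{\tau}$ be the uniform distribution on the permutations of length $N$ that avoid the pattern $\tau$. For $\tau=1324$ we prove that the rescaled graph of the permutation satisfies a large deviation principle at speed $N$ in the space of permutons. The rate function is given by a variational formula built from a single concave function. We also show that $P_N^{\tau}(\sigma_I=J)^{1/N}$ converges when $I\sim\gamma N$ and $J\sim\delta N$, and that the limit is a log-concave function of $(\gamma,\delta)$. This holds for $1324$ and for all but a vanishing fraction of the patterns that begin with $1$. We do not determine the zero set of the rate function.
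\end{abstract}

\section{Introduction and Statement of Results}

This paper is about the probability that a long random pattern-avoiding permutation has a prescribed shape. We begin with the notation and with what is known.

We identify a permutation $\sigma$ of $\{1,\ldots,N\}$ with its graph, which consists of the $N$ points $(i,\sigma_i)$. It \emph{avoids} the pattern $\tau$ if no subset of these points is arranged like the graph of $\tau$. Let $\SN_N(\tau)$ be the set of such permutations, and let $P_N^{\tau}$ be the uniform distribution on it. The limit $L(\tau)=\lim_N|\SN_N(\tau)|^{1/N}$ exists \cite{arratia} and is finite \cite{marcus}. The direct sum $\alpha\oplus\omega$ places $\omega$ northeast of $\alpha$, and the skew sum $\alpha\ominus\omega$ places it southeast. A permutation is \emph{indecomposable} if it is not a direct sum of two nonempty permutations.

Two large deviation problems have been studied for $P_N^{\tau}$. The first concerns one point of the graph. Fix $\gamma,\delta\in(0,1)$ and integers with $I_N/N\to\gamma$ and $J_N/N\to\delta$, and consider
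\begin{equation}\label{eq.R}
 R_{\tau}(\gamma,\delta)\;:=\;\lim_{N\to\infty}P_N^{\tau}(\sigma_{I_N}=J_N)^{1/N}.
\end{equation}
By symmetry we may take $\tau_1$ smaller than the last entry of $\tau$, and $\gamma+\delta\le1$. Atapour and Madras \cite{atapour} showed that there is exponential decay somewhere in this triangle exactly when $\tau_1=1$. The limit was computed for patterns of length three in \cite{atapour,miner}. Madras and Pehlivan \cite{mp} computed it for $12\ldots k$ and for $12\ldots\ell\, k(k-1)\ldots(\ell+1)$. For a general pattern with $\tau_1=1$, Madras and Y{\i}ld{\i}r{\i}m \cite{my} worked with an upper limit. They showed that the \emph{rare region}, where the decay is exponential, is bounded by a Lipschitz curve.

The second problem concerns the whole graph. A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals. Permutons form a compact space $\mathcal{P}$ under weak convergence. A permutation $\sigma$ of length $N$ gives the permuton $\nu_{\sigma}$ that spreads mass $1/N$ uniformly over each square $[\frac{i-1}N,\frac iN]\times[\frac{\sigma_i-1}N,\frac{\sigma_i}N]$. We write $\nu_0$ for the uniform measure on the antidiagonal $x+y=1$. For monotone patterns and some patterns in bijection with them, $\nu_{\sigma}$ converges to $\nu_0$ \cite{hrs,hs}. The large deviation principle for unrestricted permutations \cite{trashorras} gives no information under $P_N^{\tau}$, because avoidance is superexponentially unlikely. Budzinski, Dubach, F\'eray, Kammoun and Ma\"{\i}da \cite{bdfkm} recently obtained such a principle under $P_N^{\tau}$ when $\tau$ has length three.

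The exact rates in these papers come from classes that can be counted. Up to symmetry, the only pattern of length four whose avoiders have not been counted is $1324$. Even $L(1324)$ is unknown. It is estimated to be $11.60$ \cite{cgz}, and it lies between $10.27$ and $13.5$ \cite{bbep} (see \cite{km} for recent improvements). Simulations \cite{ml} show a wide, boat-shaped cloud of points, and this pattern is singled out as an open case in \cite{mp}. Our main result is a full large deviation principle for it.

\begin{thm}\label{thm.LDP}
There is a lower semicontinuous function $\Rate:\mathcal{P}\to[0,\infty]$ such that
\[
 \limsup_{N\to\infty}\frac1N\log P_N^{1324}(\nu_{\sigma}\in F)\;\le\;-\inf_F\Rate,
 \qquad
 \liminf_{N\to\infty}\frac1N\log P_N^{1324}(\nu_{\sigma}\in U)\;\ge\;-\inf_U\Rate
\]
for every closed set $F$ and every open set $U$. It is given by $\Rate=\log L(1324)-h$, where $h$ is defined by the variational formula (\ref{eq.h}). We have $\Rate(\nu)\le\log L(1324)$ if $\nu$ is a limit of $1324$-avoiding permutations of growing length, and $\Rate(\nu)=\infty$ otherwise.
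\end{thm}

In words, every shape $\nu$ has a Stanley--Wilf limit $e^{h(\nu)}$ of its own. As in \cite{bdfkm}, this yields the free energy of the Mallows model conditioned on avoidance. Let $\inv(\sigma)$ be the number of inversions of $\sigma$. Let $\inv(\nu)$ be the probability that the first of two independent samples from $\nu$ is northwest of the second.

\begin{cor}\label{cor.mallows}
For every real $\lambda$,
\[
 \lim_{N\to\infty}\frac1N\log\sum_{\sigma\in\SN_N(1324)}e^{\lambda\,\inv(\sigma)/N}\;=\;\max_{\nu\in\mathcal{P}}\,\{\lambda\,\inv(\nu)+h(\nu)\}.
\]
\end{cor}

A single point has no effect on the limiting permuton, so the first problem needs its own argument. Here we can treat many more patterns.

\begin{thm}\label{thm.point}
Let $\tau$ have length at least $3$ and be of the form $1\oplus\beta$ or $1\oplus\beta\oplus1$, where $\beta$ is indecomposable. Then the limit (\ref{eq.R}) exists for all $(\gamma,\delta)\in(0,1)^2$ and does not depend on the sequences $I_N$ and $J_N$. The function $\log R_{\tau}$ is concave on $(0,1)^2$ and vanishes on the antidiagonal. In particular, the complement of the rare region in $(0,1)^2$ is convex.
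\end{thm}

\begin{rem}
Theorem \ref{thm.point} covers a fraction $1-O(1/k)$ of the patterns of length $k$ that begin with $1$. For $k=4$, the patterns beginning with $1$ that were not treated in \cite{mp} are $1324$, $1342$ and $1423$. The theorem covers all three.
\end{rem}

We have not been able to decide whether a typical $1324$-avoiding permutation converges to $\nu_0$. The two theorems show that the two exponential forms of this question agree, and they reduce it to a question about one concave function of one variable.

\begin{cor}\label{cor.equiv}
For $\tau=1324$ the following are equivalent:
(a) $\Rate(\nu)>0$ for every $\nu\ne\nu_0$;
(b) $R_{\tau}(\gamma,\delta)<1$ whenever $\gamma+\delta\ne1$;
(c) $R_{\tau}(\gamma,\gamma)<1$ for every $\gamma<1/2$.
\end{cor}

\begin{rem}
Remark 1.9(b) of \cite{mp} asks whether the $1324$-avoiders with no point more than $\epsilon N$ below the antidiagonal have growth rate $L(1324)$. They do, since skew sums of blocks of length about $\sqrt N$ already have this growth rate. The open question is whether the \emph{remaining} permutations grow more slowly, and this is statement (b).
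\end{rem}

The difficulty in Theorem \ref{thm.LDP} is to pass from permutations of one length and shape to much longer permutations of the same shape. Skew sums preserve avoidance, but they flatten every shape to $\nu_0$. Our proof has three steps. First, Section \ref{sec.arcs} encodes $1324$-avoiders by systems of arcs on a line, subject to a rule that involves only two arcs at a time. When the long arcs obey this rule with room to spare, the number of permutations factorizes exactly over the intervals of a subdivision of the line. Second, Section \ref{sec.upper} shows that every system can be brought into this form at a small cost, by re-pairing the ends of its long arcs. Third, Section \ref{sec.lower} enlarges each interval separately. Section \ref{sec.point} proves Theorem \ref{thm.point}, and Section \ref{sec.conc} completes the other proofs.

We build on the staircase decomposition of Bevan, Brignall, Elvey Price and Pantone \cite{bbep}, who also used arch diagrams and concatenation for a pair of adjacent cells. Bevan \cite{bevan} had earlier described $1324$-avoiders by interleaved trees. Concatenating whole staircases and then recovering the factors from a greedy gridding, as we do in Section \ref{sec.point}, is an idea of B\'ona (see \cite[Section 2.4]{km}).

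\subsection{Some Formalities and Preliminaries}

We write $L$ for $L(\tau)$, and recall from \cite{arratia} that $|\SN_N(\tau)|\le L^N$. If $\tau_1=1$, then a skew sum of $\tau$-avoiders avoids $\tau$.

We metrize $\mathcal{P}$ by $d(\nu,\nu')=\min E\|X-X'\|_{\infty}$, where the minimum is over couplings of $\nu$ and $\nu'$. The symbol $\theta(\epsilon)$ stands for a quantity that tends to $0$ with $\epsilon$, and it may change from line to line. Both $\theta(\epsilon)$ and the constants in $O(\epsilon)$ are independent of all other parameters unless we say otherwise.

\begin{lem}\label{lem.delete}
Let $\sigma'$ be obtained from $\sigma\in\SN_N(1324)$ by deleting $m\le\epsilon N$ points, where $\epsilon<1/2$. Then $d(\nu_{\sigma},\nu_{\sigma'})\le2\epsilon$. A given $\sigma'$ arises in this way from at most $e^{\theta(\epsilon)N}$ members of $\SN_N(1324)$.
\end{lem}

\pf{Proof}
After rescaling, the surviving mass moves by at most $m/N$ in each coordinate, and the deleted mass is $m/N$. To recover $\sigma$ we need the deleted positions, the deleted values and the pattern of the deleted points. There are at most $\binom Nm^2L^m$ possibilities.
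\eop

\section{Arc Diagrams and the Rate Function}\label{sec.arcs}

Throughout Sections \ref{sec.arcs}--\ref{sec.lower} we take $\tau=1324$.

\begin{defi}
Divide the columns of a permutation into intervals, numbered from left to right by consecutive even integers. Divide the rows into intervals, numbered from top to bottom by consecutive odd integers. We call these intervals \emph{bands}, and we allow them to be empty. Even bands are read from left to right and odd bands from top to bottom. \emph{Cell} $i$ is the intersection of bands $i$ and $i+1$. The bands form a \emph{staircase} if every point of the permutation lies in a cell.
\end{defi}

Cell $i$ is northwest of cell $j$ whenever $j\ge i+2$. Of two consecutive cells, the even one lies to the left of the odd one in the same rows, or below it in the same columns. This gives the following fact.
\begin{quote}
($*$) An occurrence of a pattern that begins with its minimum and ends with its maximum lies within two consecutive cells. If it meets both, then its first point is in the even cell and its last point is in the odd cell.
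\end{quote}
We use one result from \cite[Section 2]{bbep}: \emph{every $1324$-avoider has a staircase in which the odd cells avoid $213$ and the even cells avoid $132$.} We call a staircase of a $1324$-avoider \emph{good} if it has this property.

A point $v$ in cell $i$ has one coordinate in band $i+1$, which we denote by $a_v$, and one in band $i$, which we denote by $b_v$. For $u$ and $v$ in the same cell, we say that $v$ is \emph{inside} $u$ if $a_u$ is read before $a_v$ and $b_v$ is read before $b_u$. This means that $v$ is southwest of $u$ when the cell is even, and northeast of $u$ when it is odd.

\begin{lem}\label{lem.AB}
A permutation with a given staircase avoids $1324$, with the staircase good, if and only if both of the following hold.

(A) If a point is inside both $u$ and $v$, with $u\neq v$, then one of $u,v$ is inside the other.

(B) There are no points $v'$ inside $v$ in a cell $i$, and $u'$ inside $u$ in cell $i+1$, such that $b_{u'},a_v,b_u,a_{v'}$ are read in this order in band $i+1$.
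\end{lem}

\pf{Proof}
Condition (A) says that the even cells avoid $132$ and the odd cells avoid $213$. Assume this. By ($*$), an occurrence of $1324$ must then have two points in each of two consecutive cells $i$ and $i+1$. Its first point is inside the middle point in the even cell, and its last point is inside the middle point in the odd cell. Name the four points as in (B). If $i$ is odd, then they form $1324$ exactly when their order from left to right is $u',v,u,v'$. If $i$ is even, then they form $1324$ exactly when this is their order from top to bottom.
\eop

\begin{defi}
A \emph{diagram} is a finite set of arcs $v=(a_v,b_v)$ on the real line, with $a_v<b_v$ and all ends distinct. Each arc has an integer \emph{level} $\ell_v$, and no two arcs $u,v$ satisfy
\begin{equation}\label{eq.forbid}
 a_u<a_v<b_u<b_v\quad\text{and}\quad \ell_u-\ell_v\in\{0,1\}.
\end{equation}
Assign the left end $a_v$ to band $\ell_v+1$ and the right end $b_v$ to band $\ell_v$, and order the ends in each band as they are ordered on the line. Each arc then determines one row and one column. We write $\Pi(D)$ for the permutation obtained in this way from the diagram $D$.
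\end{defi}

The arcs of level $i$ become the points of cell $i$. Nested arcs of one level become an increasing sequence. Adding the same even number to all levels does not change $\Pi(D)$.

\begin{prop}\label{prop.code}
A permutation avoids $1324$ if and only if it equals $\Pi(D)$ for some diagram $D$.
\end{prop}

\pf{Proof}
In a diagram, two arcs of the same level are nested or disjoint, which gives (A). A violation of (B) would give $a_u<b_{u'}<a_v<b_u<a_{v'}<b_v$, contrary to (\ref{eq.forbid}). So $\Pi(D)$ avoids $1324$.

Conversely, take a $1324$-avoider with a good staircase. We place the symbols $a_v$ and $b_v$ on a line, one band at a time, in increasing order of the bands. Let $e$ be a symbol of band $i+1$. Consider the points $w$ of cell $i$ for which $a_w$ equals $e$ or is read after $e$. Put $e$ immediately before the earliest of the corresponding symbols $b_w$, or at the far right if there is no such $w$. Symbols sent to the same place keep their reading order. The reading order of each band is then preserved. Moreover, for $e$ in band $i+1$ and $e'$ in band $i$,
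\begin{equation}\label{eq.rule}
 e<e'\quad\Longleftrightarrow\quad e\le a_w\text{ and }b_w\le e'\text{ for some $w$ in cell $i$}.
\end{equation}
In particular $a_v<b_v$ for every $v$.

Suppose that $a_u<a_v<b_u<b_v$. If $u$ and $v$ are in the same cell, apply (\ref{eq.rule}) to $a_v<b_u$. The resulting point $w$ is inside both $u$ and $v$, which contradicts (A). Now let $v$ be in cell $i$ and $u$ in cell $i+1$. Applying (\ref{eq.rule}) to $a_u<a_v$ gives a point $u'$ inside $u$ with $b_{u'}<a_v$. Applying it to $b_u<b_v$ gives a point $v'$ inside $v$ with $b_u<a_{v'}$. This contradicts (B).
\eop

The next definition describes what is seen of a diagram within an interval of the line.

\begin{defi}
An \emph{open diagram} is a diagram together with finitely many further points of the line, called \emph{marks}. Each mark is assigned to a band, and no mark of band $j$ lies under an arc of level $j-1$ or $j$. The \emph{content} is the vector $x$ that lists the number of arcs at each level and the number of marks in each band. Two open diagrams are \emph{equivalent} if a bijection between their arcs and between their marks preserves levels, bands, and the order within each band. Let $f(x)$ be the number of equivalence classes with content $x$.
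\end{defi}

A class is determined by a word on three letters for each band and by a permutation avoiding $132$ or $213$ for each level. Hence $1\le f(x)\le36^{|x|}$, where $|x|$ is the sum of the entries of $x$. Placing one open diagram to the left of another shows that $f(x+x')\ge f(x)f(x')$, because the contents tell us where to cut each band. By Fekete's lemma,
\begin{equation}\label{eq.Phi}
 \Phi(x)\;:=\;\lim_{K\to\infty}\frac1K\log f(Kx)\qquad\text{exists, and}\qquad 0\le\log f(x)\le\Phi(x).
\end{equation}
The function $\Phi$ is homogeneous and superadditive, and so it is concave.

\begin{defi}
Divide the line into finitely many consecutive intervals, called \emph{slots}. The \emph{type} $t$ of a diagram consists of the number of slots together with the numbers $t(i,s,s')$ of arcs of level $i$ that start in slot $s$ and end in slot $s'$. An arc, or a triple $(i,s,s')$, is \emph{short} if $s=s'$ and \emph{long} if $s<s'$. A nonzero, finitely supported array $t$ of nonnegative integers of this kind is a \emph{loose type} if no two long triples $(i,p,p')$ and $(j,s,s')$ in its support satisfy
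\[
 \text{(L1)}\ \ i=j+1\text{ and }p\le s\le p'\le s',\qquad\text{or}\qquad
 \text{(L2)}\ \ i=j\text{ and }p<s\le p'<s'.
\]
Let $|t|$ be the total number of arcs. Let $x_s(t)$ be the content that has $t(i,s,s)$ arcs at each level $i$, and has $\sum_{s'>s}t(j-1,s,s')+\sum_{p<s}t(j,p,s)$ marks in each band $j$.
\end{defi}

We say that $\Pi(D)$ has type $t$ if $D$ does.

\begin{prop}\label{prop.product}
The number of permutations of a loose type $t$ is exactly $\prod_sf(x_s(t))$.
\end{prop}

\pf{Proof}
Suppose that an end of a long arc belongs to band $j$ and lies under a short arc. Whether it is a left end or a right end, the two arcs satisfy (\ref{eq.forbid}) exactly when the short arc has level $j-1$ or $j$. So each slot $s$ of a diagram of type $t$ is an open diagram of content $x_s(t)$, with the ends of the long arcs as marks.

Conversely, fill the slots with arbitrary open diagrams of these contents. Since (L1) is excluded, the type does not call for both left ends and right ends of long arcs in the same slot and band. So $t$ tells us which marks are left ends, which are right ends, and what their levels are. Since (L2) is excluded, no slot contains both left and right ends of long arcs of the same level.

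At each level, join the marks as follows. Within each slot, list the marks in decreasing order of the slots of their partners, with multiplicities given by $t$, and nest the arcs that have the same triple. The exclusion of (L2) ensures that no two of these arcs cross. This is the only noncrossing way to join them, since a noncrossing matching is determined by its sequence of left and right ends. The exclusion of (L1) ensures that long arcs of consecutive levels do not satisfy (\ref{eq.forbid}). We therefore obtain a diagram of type $t$.

The permutation depends only on the equivalence classes of the open diagrams. It also determines these classes, because $t$ identifies the band and the slot of every row and every column.
\eop

After rescaling by $|t|$, the ends in a given band and slot occupy an interval of one side of the unit square. This interval depends only on $t$. Let $\mesh(t)$ be the largest length of such an interval. Each triple $(i,s,s')$ corresponds to a product of two of the intervals. Let $\nu_t$ be the permuton that spreads mass $t(i,s,s')/|t|$ uniformly over this product. Then
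\begin{equation}\label{eq.mesh}
 d(\nu_{\sigma},\nu_t)\le\mesh(t)\qquad\text{for every $\sigma$ of type $t$}.
\end{equation}

\begin{defi}
A \emph{plan} $Q$ is a finite sequence of pieces. A piece is either a loose type $t$, which has size $|t|$, or a positive integer $m$, which has size $m$ and is called a \emph{free piece}. Let $|Q|$ be the total size. Place squares along the antidiagonal from northwest to southeast, with sides and masses proportional to the sizes of the pieces. Fill each with a scaled copy of $\nu_t$, or of $\nu_0$ for a free piece. Call the resulting permuton $\nu_Q$. Let $\mesh(Q)$ be the largest mesh of a type in $Q$, or $0$ if there is none, and put
\[
 H(Q)\;:=\;\frac1{|Q|}\left(\sum_{t\in Q}\sum_s\Phi(x_s(t))+\sum_{m\in Q}m\log L\right).
\]
\end{defi}

We can now state the formula for the rate function. With $\sup\emptyset=-\infty$, define
\begin{equation}\label{eq.h}
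 h_r(\nu):=\sup\{H(Q):\ \mesh(Q)<r,\ d(\nu_Q,\nu)<r\},\qquad h(\nu):=\lim_{r\downarrow0}h_r(\nu).
\end{equation}
We shall compare this with
\[
 Z_N(\nu,r)\;:=\;|\{\sigma\in\SN_N(1324):\ d(\nu_{\sigma},\nu)<r\}|.
\]

\section{The Upper Bound}\label{sec.upper}

\begin{prop}\label{prop.upper}
For every $\nu\in\mathcal{P}$ and $r>0$,
\[
 \limsup_{N\to\infty}\frac1N\log Z_N(\nu,r)\;\le\;h_{2r}(\nu).
\]
\end{prop}

The main work is in the following lemma. We state it, deduce the proposition, and then prove it.

\begin{lem}\label{lem.loose}
Fix $k\ge1$ and $\epsilon\in(0,1/4)$. There is an $M$ such that the following holds for all large $n$. To each permutation $\sigma$ of length $n$ that has a diagram with levels in $\{0,\ldots,k\}$, one can assign a loose type $t$, with levels in $\{0,\ldots,k\}$ and at most $M$ slots, in such a way that

(i) $(1-2\epsilon)n\le|t|\le n$, \ $\mesh(t)\le\epsilon$, \ and \ $d(\nu_{\sigma},\nu_t)=O(\epsilon)$;

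(ii) each type $t$ is assigned to at most $e^{\theta(\epsilon)n}\prod_sf(x_s(t))$ permutations.
\end{lem}

\pf{Proof of Proposition \ref{prop.upper}}
Fix a small $\epsilon$ and let $k=\lceil1/\epsilon\rceil$. Take $\sigma\in\SN_N(1324)$ and a diagram for it. Some residue class of levels modulo $k$ contains at most $\epsilon N$ arcs. Delete these arcs, and call the resulting permutation $\sigma'$. It is a skew sum of blocks, each of which uses at most $k-1$ consecutive levels. After an even shift, these levels lie in $\{0,\ldots,k\}$.

Call a block large if it has more than $\epsilon N$ points. Going from left to right, gather the other blocks into groups. End a group when it has more than $\epsilon N$ points, or when the next block is large. Each group has at most $2\epsilon N$ points, and there are at most $2/\epsilon+1$ groups and large blocks in all. Form a plan $Q$ by taking a free piece of the same size for each group, and the type given by Lemma \ref{lem.loose} for each large block.

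Then $\mesh(Q)\le\epsilon$ and $|Q|\le N$. Compare $\nu_Q$ with $\nu_{\sigma'}$. The corners of the squares move by $O(\epsilon)$, and their masses change by $O(\epsilon)$ in total. The square of a group has side $O(\epsilon)$, and for a large block we have (i). With Lemma \ref{lem.delete}, this gives $d(\nu_{\sigma},\nu_Q)=O(\epsilon)$. So if $\epsilon$ is small enough and $d(\nu_{\sigma},\nu)<r$, then $H(Q)\le h_{2r}(\nu)$.

For fixed $\epsilon$, the number of possibilities for $Q$ and the sizes of the large blocks is polynomial in $N$. Fix one of them. A group of size $m$ can be chosen in at most $L^m$ ways. By (ii), Equation (\ref{eq.Phi}) and Lemma \ref{lem.delete}, the number of $\sigma$ is at most
\[
 e^{\theta(\epsilon)N+|Q|H(Q)}\;\le\;e^{(\theta(\epsilon)+H(Q))N},
\]
where we used $H(Q)\ge0$. Let $N\to\infty$, and then let $\epsilon\to0$.
\eop

\pf{Proof of Lemma \ref{lem.loose}}
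Put $M_0=1$. Given $M_j$, let
\[
 B_j=(k+1)M_j^2,\qquad T_j=\lceil4B_j^2/\epsilon\rceil,
\]
and let $M_{j+1}$ be the least multiple of $M_j$ that is at least $8B_j^2(T_j+2)^{k+1}/\epsilon$. Take $M=M_{\lceil1/\epsilon\rceil}$ and $n\ge M$. For each $\sigma$, fix a diagram with levels in $\{0,\ldots,k\}$ and ends $1,\ldots,2n$. The ends keep these numbers throughout the proof.

\smallskip\noindent\emph{Step 1: separating two scales.}
The $j$th partition of $\{1,\ldots,2n\}$ puts $e$ in interval number $\lceil M_je/2n\rceil$. These partitions are nested. For a given arc, there is at most one $j$ for which its ends lie in the same interval of partition $j$ but in different intervals of partition $j+1$. So for some $j<\lceil1/\epsilon\rceil$ there are at most $\epsilon n$ such arcs. Delete them. Call the remaining diagram $D_1$, and put $\sigma_1=\Pi(D_1)$.

Call the intervals of partition $j$ \emph{windows}, and use those of partition $j+1$ as slots. Every long arc of $D_1$ joins two different windows. A \emph{bundle} consists of all the long arcs with a given level, a given left window and a given right window. The arcs of a bundle are nested. Write $B=B_j$ and $T=T_j$, so that there are at most $B$ bundles. A slot contains at most $w=\lceil2n/M_{j+1}\rceil$ integers. Put
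\[
 z_i=(T+2)^iw\qquad(0\le i\le k+1).
\]
By the choice of $M_{j+1}$,
\begin{equation}\label{eq.z}
 w\le z_i\le\frac{\epsilon n}{2B^2}\quad(i\le k+1),\qquad z_{i+1}-2w\ge Tz_i\quad(i\le k).
\end{equation}

\smallskip\noindent\emph{Step 2: re-pairing the long arcs.}
Consider a bundle of level $i$, with arcs $(a_q,b_q)$ for $q=1,\ldots,m$, where $a_1<\cdots<a_m$ and $b_1>\cdots>b_m$. Replace it by the nested arcs
\begin{equation}\label{eq.new}
 (a_{q+z_i},\,b_q)\qquad\text{for those }q\le m-z_i\text{ with }a_{q+z_i}-a_q\le z_{i+1}-2w,
\end{equation}
and discard the unused ends. Do this in every bundle, keep the short arcs, and call the result $D_2$.

We have $\sum_q(a_{q+z_i}-a_q)\le2nz_i$. So by (\ref{eq.z}), at most $2n/T$ indices $q$ fail the last condition in (\ref{eq.new}). A bundle therefore loses at most $z_i+2n/T\le\epsilon n/B^2$ arcs, and the total loss is at most $\epsilon n/B$.

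\smallskip
\textbf{Key Claim:} \emph{Let $u$ and $v$ be long arcs of $D_2$ from different bundles, with $\ell_u-\ell_v\in\{0,1\}$. Then the slots of $a_u,a_v,b_u,b_v$ are not in weakly increasing order.}

\smallskip
Suppose that they are. We shall find two arcs of $D_1$ that satisfy (\ref{eq.forbid}). We use two observations. First, if the slot of $e$ is not later than the slot of $e'$, then $e<e'+w$. Second, since $z_i\ge w$, each end in (\ref{eq.new}) is preceded, at distance at least $w$, by an end of the same bundle of $D_1$ on the same side (left or right).

Assume first that $u$ and $v$ do not join the same pair of windows. Each of them joins two different windows. So at most one of the three pairs $(a_u,a_v)$, $(a_v,b_u)$, $(b_u,b_v)$ lies in a single window. If there is such a pair $(e,e')$, take the arc of $D_1$ that has the end $e'$. From the other bundle, take an arc of $D_1$ whose end on the same side as $e$ is at most $e-w$, and hence less than $e'$. If there is no such pair, take any arc of $D_1$ from each bundle. The remaining inequalities in (\ref{eq.forbid}) are forced by the windows, and we have a contradiction.

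Assume now that $u$ and $v$ join the same pair of windows. Then $\ell_v=i$ and $\ell_u=i+1$ for some $i$. Write $v=(a_{q+z_i},b_q)$ and $u=(a'_{p+z_{i+1}},b'_p)$, where primes refer to the bundle of $u$. By the first observation and (\ref{eq.new}),
\begin{align*}
 b'_{p+w}&\le b'_p-w<b_q,\\
 a'_{p+w}&\le a'_{p+z_{i+1}}-(z_{i+1}-w)<a_{q+z_i}+2w-z_{i+1}\le a_q.
\end{align*}
So the arcs $(a'_{p+w},b'_{p+w})$ and $(a_q,b_q)$ of $D_1$ satisfy (\ref{eq.forbid}). This proves the Key Claim.

\smallskip
Whether a short arc and a long arc satisfy (\ref{eq.forbid}) depends only on the level of the short arc and the band of the end that lies under it. Step 2 changes neither. The Key Claim and the nesting within each bundle now show that $D_2$ is a diagram and that its type is loose. Assign this type $t$ to $\sigma$, and put $\sigma_2=\Pi(D_2)$.

\smallskip\noindent\emph{Step 3: the estimates.}
We removed at most $2\epsilon n$ arcs in all, so $\mesh(t)\le w/|t|\le\epsilon$. Match each arc of $D_2$ with the arc of $D_1$ that has the same right end. Their left ends are in the same band and differ by at most $z_{k+1}\le\epsilon n$. Since only $O(\epsilon n)$ rows and columns were discarded, we get $d(\nu_{\sigma_1},\nu_{\sigma_2})=O(\epsilon)$. Together with Lemma \ref{lem.delete} and Equation (\ref{eq.mesh}), this proves (i).

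For (ii), fix $t$ and $\sigma_2$. The number of slots determines $j$. So we know which points of $\sigma_2$ come from short arcs, and we know the bundle of every other row and column. Suppose that Step 2 discarded $m$ rows and $m$ columns, so that $m\le\epsilon n/B$. Specify their locations in $\sigma_1$ and their bundles. This determines $\sigma_1$, because each bundle is an increasing sequence on its rows and columns. The number of choices is at most
\[
 \sum_{m\le\epsilon n/B}\binom nm^2B^{2m}\;\le\;e^{\theta(\epsilon)n}
\]
for large $n$, since $2\log B\le B$. Lemma \ref{lem.delete} bounds the number of $\sigma$ for each $\sigma_1$, and Proposition \ref{prop.product} counts the possible $\sigma_2$.
\eop

\section{The Lower Bound}\label{sec.lower}

The lower bound comes from enlarging a fixed plan. The point is that looseness depends only on the support of a type.

\begin{prop}\label{prop.lower}
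For every $\nu\in\mathcal{P}$ and $r>0$,
\[
 \liminf_{N\to\infty}\frac1N\log Z_N(\nu,3r)\;\ge\;h_r(\nu).
\]
\end{prop}

\pf{Proof}
Let $Q$ be a plan with $\mesh(Q)<r$ and $d(\nu_Q,\nu)<r$, and put $K=\lfloor N/|Q|\rfloor$.

If $t$ is a type in $Q$, then $Kt$ is also loose, with the same mesh and the same permuton. By Proposition \ref{prop.product} and Equation (\ref{eq.Phi}), the number of permutations of type $Kt$ is
\[
 \prod_sf(Kx_s(t))\;=\;\exp\Big(K\sum_s\Phi(x_s(t))+o(K)\Big).
\]
They all avoid $1324$, and by (\ref{eq.mesh}) they are all within distance $r$ of $\nu_t$.

For a free piece $m$, write $Km$ as a sum of $\lfloor\sqrt K\rfloor$ nearly equal parts, and take all skew sums of $1324$-avoiders of these lengths. This gives $L^{Km}e^{o(K)}$ permutations, all within distance $o(1)$ of $\nu_0$.

Choose one permutation for each piece. Form their skew sum, followed by a decreasing sequence of length $N-K|Q|$. Different choices give different members of $\SN_N(1324)$, each within distance $r+o(1)$ of $\nu_Q$. Hence $Z_N(\nu,3r)\ge e^{NH(Q)-o(N)}$. Now take the supremum over $Q$.
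\eop

\section{One-Point Probabilities}\label{sec.point}

Let $\tau$ be as in Theorem \ref{thm.point}. A \emph{pointed permutation} is a pair $(\sigma,p)$, where $\sigma$ avoids $\tau$ and $p$ is a point of $\sigma$ with no point southwest of it. Its \emph{profile} is $v=(a,b,c)$, where $a$, $b$ and $c$ count the points northwest, northeast and southeast of $p$. If $\sigma$ has length $N$ and $p=(I,J)$, then
\begin{equation}\label{eq.v}
 v=(I-1,\ N-I-J+1,\ J-1).
\end{equation}
Let $g(v)$ be the number of pointed permutations with profile $v$.

\begin{prop}\label{prop.super}
For all $v,v'\in\mathbb{Z}_{\ge0}^3$ we have $g(v+v')\ge g(v)g(v')$.
\end{prop}

\pf{Proof}
Let $(\sigma,p)$ and $(\sigma',p')$ have profiles $v=(a,b,c)$ and $v'$. We combine them injectively into a pointed permutation with profile $v+v'$.

\smallskip\noindent\emph{Case 1: $\tau=1\oplus\beta$.}
Replace $p$ by a small copy of $\sigma'$, and distinguish $p'$. The profiles add, and both factors can be recovered. A new occurrence of $\tau$ would have at least two points in the copy and at least one outside it. Its first point must be in the copy, since nothing is southwest of $p$. The outside points are then northeast of the whole copy. This splits $\beta$ as a direct sum, which is impossible.

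\smallskip\noindent\emph{Case 2: $\tau=1\oplus\beta\oplus1$.}
We first build a staircase around $p$. The column of $p$ will separate bands $0$ and $2$, and its row will separate bands $1$ and $3$. Cell $1$ consists of the points northeast of $p$. For $i=1,2,\ldots$, let band $i+1$ end at the last point of cell $i$ in the reading direction of that band. The other points of this band form cell $i+1$. For $i=1,0,-1,\ldots$, let band $i$ begin at the first point of cell $i$. The other points of this band form cell $i-1$. In each direction we stop when a cell is empty. The points not reached form two skew summands of $\sigma$, namely $\sigma^-$ at the northwest end and $\sigma^+$ at the southeast end.

Cell $1$ is northeast of $p$. Every other odd cell is northeast of the point that was used to define it, and every even cell is southwest of such a point. So the odd cells avoid $\beta\oplus1$ and the even cells avoid $1\oplus\beta$.

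Do the same for $(\sigma',p')$. Form a new staircase in which each band consists of the band of $\sigma$ followed by the band of $\sigma'$. Put a single distinguished point between bands $0$ and $2$ and between bands $1$ and $3$. Attach $\sigma^-\ominus\sigma'^-$ and $\sigma^+\ominus\sigma'^+$ as skew summands at the two ends. The profiles add. Each new cell is the skew sum of the two old ones. Since $\beta\oplus1$ and $1\oplus\beta$ are not skew sums, the new odd cells avoid the former and the new even cells avoid the latter.

Suppose that the result contains $\tau$. The occurrence cannot meet the summands at the ends. It cannot use the distinguished point, since cell $1$ avoids $\beta\oplus1$, and it cannot lie in one cell. By ($*$), it has a part $E$ in an even cell, containing its minimum, and a part $O$ in an adjacent odd cell, containing its maximum. Neither part is a skew sum, so each comes from a single factor. They cannot come from the same factor, since that factor avoids $\tau$. So $E$ and $O$ are separated in their common band, and therefore all of $E$ is southwest of all of $O$. As $\beta$ is indecomposable, either $E$ has the pattern $1\oplus\beta$ or $O$ has the pattern $\beta\oplus1$. This is a contradiction.

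It remains to recover the factors. For $i\ge1$, each factor's part of band $i+1$ is empty or ends with a point of cell $i$. For $i\le1$, each factor's part of band $i$ is empty or begins with a point of cell $i$. So the construction above, applied to the new pointed permutation, returns the new staircase. The first $b$ points of cell $1$ come from $\sigma$. Once cell $i$ has been split between the factors, for $i\geq1$, the last point of $\sigma$ in it shows where to split band $i+1$, and hence cell $i+1$. For $i\le1$, the first point of $\sigma'$ in cell $i$ shows where to split band $i$, and hence cell $i-1$. Finally, $a$ and $c$ determine the lengths of $\sigma^-$ and $\sigma^+$.
\eop

\pf{Proof of Theorem \ref{thm.point}}
Write $|v|=a+b+c$. Since $g$ equals $1$ at the three unit vectors, we have $1\le g(v)\le L^{|v|+1}$, and $g$ is nondecreasing in each coordinate. For rational $v\ge0$, Fekete's lemma gives the limit
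\[
 \varphi(v)\;=\;\lim_{K\to\infty}\frac1K\log g(Kv),
\]
taken over those $K$ that make $Kv$ integral. The function $\varphi$ is homogeneous, superadditive and nondecreasing. It satisfies $\varphi(v)\le|v|\log L$, and $\log g(v)\le\varphi(v)$ for integral $v$. Homogeneity and monotonicity imply that $\varphi$ extends to a continuous concave function on $(0,\infty)^3$. Comparison with multiples of nearby rational vectors shows that
\begin{equation}\label{eq.conv}
 \frac1N\log g(v_N)\to\varphi(v)\qquad\text{whenever }v_N/N\to v\in(0,\infty)^3.
\end{equation}
Also $g(a,0,c)=|\SN_a(\tau)|\,|\SN_c(\tau)|$, so $\varphi(a,0,c)=(a+c)\log L$.

Let $I+J\le N$, and let $v=(a,b,c)$ be given by (\ref{eq.v}). If $\sigma$ has a point in $[1,I]\times[1,J]$, then it has one there with nothing southwest of it. The profile $v'=(a',b',c')$ of that point satisfies $a'\le a$, $c'\le c$ and $|v'|=|v|$. Put $\kappa=b/b'\in(0,1]$. The vector $v-\kappa v'$ is nonnegative, and its middle entry is $0$. Hence
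\[
 \varphi(v)\;\ge\;\kappa\,\varphi(v')+(1-\kappa)|v|\log L\;\ge\;\varphi(v').
\]
Summing over the possible points, we obtain
\begin{equation}\label{eq.sandwich}
\begin{split}
 g(v)&\le|\{\sigma\in\SN_N(\tau):\sigma_I=J\}|\\
 &\le|\{\sigma\in\SN_N(\tau):\sigma\text{ meets }[1,I]\times[1,J]\}|\;\le\;N^2e^{\varphi(v)}.
\end{split}
\end{equation}
By (\ref{eq.conv}), the limit (\ref{eq.R}) exists when $\gamma+\delta<1$, and
\[
 \log R_{\tau}(\gamma,\delta)\;=\;\varphi(\gamma,1-\gamma-\delta,\delta)-\log L.
\]
This function is concave. It lies between $-(1-\gamma-\delta)\log L$ and $0$, so it tends to $0$ at the antidiagonal. If $\gamma+\delta=1$, then along those $N$ with $I_N+J_N\le N$ the limit is $1$, because $g(v)\ge g(I_N-1,0,J_N-1)=L^{N-o(N)}$.

Now consider $I+J\ge N+1$. If $\tau=1\oplus\beta\oplus1$, rotate through $180^{\circ}$. The rotated pattern has the same form, and the argument above applies (for $I+J=N+1$, use $g(I-1,0,J-1)$ directly). If $\tau=1\oplus\beta$, then $\tau$ does not end with its maximum. So $\alpha\ominus(\omega\oplus1)\ominus\alpha'$ avoids $\tau$ whenever $\alpha$, $\omega$ and $\alpha'$ do. Taking these of lengths $N-J$, $I+J-N-1$ and $N-I$ gives $L^{N-o(N)}$ permutations with $\sigma_I=J$. Thus $R_{\tau}=1$ on this side, as was observed in \cite{atapour}.

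So $\log R_{\tau}$ is continuous, concave on each side of the antidiagonal, and maximal on the antidiagonal. On a segment that crosses the antidiagonal, it is nondecreasing before the crossing and nonincreasing after it. It is therefore concave on the whole segment.
\eop

\section{Conclusion}\label{sec.conc}

We return to $\tau=1324$ and assemble the remaining proofs.

\pf{Proof of Theorem \ref{thm.LDP}}
Propositions \ref{prop.upper} and \ref{prop.lower} give
\[
 \lim_{r\downarrow0}\,\liminf_{N\to\infty}\frac1N\log Z_N(\nu,r)\;=\;\lim_{r\downarrow0}\,\limsup_{N\to\infty}\frac1N\log Z_N(\nu,r)\;=\;h(\nu)
\]
for every $\nu$. After we divide $Z_N$ by $|\SN_N(1324)|$, both limits become $-\Rate(\nu)$. Agreement of these two local limits implies that $\Rate$ is lower semicontinuous and that the large deviation bounds hold for open sets and for compact sets \cite[Theorem 4.1.11]{dz}. Every closed subset of $\mathcal{P}$ is compact.

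If $\nu$ is a limit of $1324$-avoiders of growing length, then for each $r$ we have $Z_N(\nu,r)\ge1$ for infinitely many $N$, and so $h(\nu)\ge0$. Otherwise there is an $r$ with $Z_N(\nu,r)=0$ for all large $N$, and so $h(\nu)=-\infty$.
\eop

\pf{Proof of Corollary \ref{cor.mallows}}
The function $\inv$ is continuous on $\mathcal{P}$, and $\inv(\sigma)/N=N\inv(\nu_{\sigma})+O(1)$. The result follows from Theorem \ref{thm.LDP} and Varadhan's lemma \cite[Theorem 4.3.1]{dz}. The maximum is attained because $h$ is upper semicontinuous.
\eop

\pf{Proof of Corollary \ref{cor.equiv}}
By rotation, it suffices in (b) to consider $\gamma+\delta<1$. Clearly (b) implies (c). If (b) fails, then the convex set $\{R_{\tau}=1\}$ contains the antidiagonal and a point below it. It therefore contains $(\gamma,\gamma)$ for some $\gamma<1/2$. So (c) implies (b).

Assume (b), and let $\nu\ne\nu_0$. The mean of $x+y$ under $\nu$ is $1$, so $\nu([0,\gamma)\times[0,\delta))>0$ for some $\gamma,\delta$ with $\gamma+\delta<1$. Every long permutation close enough to $\nu$ has a point in $[1,\gamma N]\times[1,\delta N]$. By (\ref{eq.sandwich}), $\Rate(\nu)\ge-\log R_{\tau}(\gamma,\delta)>0$. This proves (a).

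Assume (a), and fix $\gamma,\delta$ with $\gamma+\delta<1$. Write $I=I_N$ and $J=J_N$. For each $r>0$, the event $d(\nu_{\sigma},\nu_0)\ge r$ is exponentially unlikely, since $\Rate$ has a positive minimum on this compact set. Suppose instead that $d(\nu_{\sigma},\nu_0)<r$ and $\sigma_I=J$. Consider the three consecutive squares along the antidiagonal with sides $I$, $N-I-J$ and $J$. For large $N$, all but $\theta(r)N$ points of $\sigma$ lie in these squares. The middle square is northeast of $(I,J)$, so its points avoid $213$. By Lemma \ref{lem.delete}, the number of such $\sigma$ is at most
\[
 N^3\,L^{I+J}\,4^{N-I-J}\,e^{\theta(r)N}.
\]
Since $L>4$, this is exponentially smaller than $L^N$ when $r$ is small. This proves (b).
\eop

The plan with one free piece shows that $\Rate(\nu_0)=0$. Theorem \ref{thm.LDP} implies that, under $P_N^{1324}$, the permuton $\nu_{\sigma}$ lies in any given neighbourhood of the set $\{\Rate=0\}$, except with exponentially small probability. Whether that set contains anything other than $\nu_0$ remains open. By Theorem \ref{thm.point} and Corollary \ref{cor.equiv}, there are only two possibilities. Either every point off the antidiagonal is rare, or the points that are not rare form a convex set with nonempty interior.

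\end{document}
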